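\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ED}{\mathrm{EDpoly}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\subjclass[2020]{14P05, 14N05, 14N07, 11E25, 15A18}
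\title{On sums of squares and the Euclidean Distance polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product of the squared singular values of a real matrix is a sum of squares of minors. For a real projective variety $X$, the corresponding product is governed by the equation $g_X$ of the dual variety of $X\cap Q$, where $Q$ is the isotropic quadric. Sturmfels asked whether $g_X$ is non-negative, and whether it is a sum of squares. We show that $g_X$ is always non-negative. For $X$ irreducible, with arbitrary singularities, and a general Euclidean metric, we prove that $g_X$ is a sum of squares if and only if $X$ is a curve or has degree at most two. In every other case $g_X$ spans an extreme ray of the cone of non-negative forms, and none of its odd powers is a sum of squares. Finally, we consider tensors with the Bombieri norm. If the order and all the sides are at least three, then a product of the discriminants attached to the product of the singular values is a sum of squares only when it is a perfect square.
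\end{abstract}

\maketitle

\section{Introduction}

Let $V_\R$ be a real vector space of dimension $n$ with a positive definite quadratic form $q$, and let $V\coloneqq V_\R\otimes\C$. The {\em isotropic quadric} $Q\subset\PP(V)$ is the zero locus of $q$. By a {\em real variety} we mean a reduced subvariety $X\subset\PP(V)$ defined by real equations. Irreducibility is always understood over $\C$. We write $\widehat X\subset V$ for the affine cone and $X^\vee$ for the dual variety.

A general $u\in V$ can be written in finitely many ways as $u=x+\xi$, where $x$ is a smooth point of $\widehat X$ and $\xi$ is normal to $\widehat X$ at $x$. These $x$ are the critical points of the distance from $u$ to $\widehat X$ \cite{DHOST}. The numbers $\sigma^2=q(x)$ are the roots of the {\em Euclidean Distance polynomial} $\ED_{X^\vee,u}(\epsilon^2)$ of Ottaviani and Sodomaco \cite{OS}. When $X$ is a variety of rank one tensors with the Bombieri norm, they are the squared singular values of $u$. For a matrix $u$ with no more rows than columns, the ED polynomial is $\det(\epsilon^2I-uu^T)$. The product of its roots is $\det(uu^T)$, a sum of squares (SOS) by the Cauchy--Binet formula.

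We denote by $g_X$ the reduced real equation of the hypersurface components of $(X\cap Q)^\vee$, where $X\cap Q$ has its reduced structure. Suppose that $X$ is irreducible and that $X$ and $X^\vee$ are transversal to $Q$. By \cite[Section 7]{OS}, the product of the $\sigma^2$ is then proportional to $f^2g_X$, where $f$ is the equation of $X^\vee$ if this is a hypersurface and $f=1$ otherwise. Sodomaco computed the product for binary tensors, where transversality fails, and found that $g_X$ is again SOS \cite[Proposition 5.1]{Sod2}. He recorded the following question, which we state with $X$ and $X^\vee$ exchanged.

\begin{problem}[Sturmfels, {\cite[Problem 5.2]{Sod2}}]\label{problem}
Suppose that $(X\cap Q)^\vee$ is a hypersurface. Is $g_X$ non-negative? Is it SOS?
\end{problem}

We answer both questions. A statement holds for a {\em general} $q$ if it holds outside a proper algebraic subset of the space of quadratic forms, depending on $X$.

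\begin{thm*}
Let $X\subset\PP(V)$ be a real variety.
\begin{enumerate}
\item For every positive definite $q$, the form $g_X$ is non-negative, after a choice of sign. It is a sum of fewer than $2n$ squares of rational functions.
\item Let $X$ be irreducible of positive dimension, and let $q$ be general and positive definite. Then
\[
g_X\ \text{is SOS}\quad\Longleftrightarrow\quad \dim X=1\ \ \text{or}\ \ \deg X\le2.
\]
\item In the setting of (2), suppose that $\dim X\ge2$ and $\deg X\ge3$. Then $g_X$ spans an extreme ray of the cone of non-negative forms, and no odd power of $g_X$ is SOS. If $hg_X$ is SOS for a real form $h\neq0$, then $\deg h\ge\deg g_X-6\dim X+2$.
\end{enumerate}
\end{thm*}

There is no assumption on the singularities, the codimension, the dual defect or the real points of $X$. For instance, a smooth cubic surface gives an extremal form of degree $18$ in four variables which is not SOS. Binary tensors show that generality of $q$ cannot be dropped in (2).

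For matrices, the Cauchy--Binet formula shows that the whole polynomial $\det(v^2I+uu^T)$ is SOS in $(u,v)$. The Main Theorem determines how much of this survives.

\begin{corollary}\label{cor: ED}
Let $X\not\subset Q$ be an irreducible real variety of positive dimension. After a choice of sign, $\ED_{X^\vee,u}(-v^2)\ge0$ for all $(u,v)\in V_\R\oplus\R$. In particular, neither extreme coefficient of the ED polynomial changes sign. For a general $q$, the polynomial $\ED_{X^\vee,u}(-v^2)$ is SOS if and only if $\deg X\le2$.
\end{corollary}

The Bombieri norm is not general, so tensors need a separate argument. Let $V_1,\ldots,V_s$ be complexified Euclidean spaces with isotropic quadrics $Q_k$, and let $\mu=(\mu_1,\ldots,\mu_s)\vdash d$. For $J\subset[s]$, consider the Segre--Veronese image
\[
X_{\mu,J}\coloneqq\mathrm{Seg}_\mu(Y_1\times\cdots\times Y_s)\subset\PP(S^{\mu_1}V_1\otimes\cdots\otimes S^{\mu_s}V_s),
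\]
where $Y_k=Q_k$ for $k\in J$ and $Y_k=\PP(V_k)$ for $k\notin J$. As in \cite{Sod2}, $f_{\mu,J}$ is the equation of $X_{\mu,J}^\vee$ if this is a hypersurface, and $1$ otherwise. These polynomials are the factors in the product formulas of \cite{Sod1,Sod2}. In the binary case they are SOS for all $J\neq\emptyset$. For larger sides the situation is the opposite.

\begin{theorem}\label{thm: tensors}
In every format, $f_{\mu,J}$ is non-negative for $J\neq\emptyset$, after a choice of sign. Suppose that $d\ge3$ and $\dim V_k\ge3$ for all $k$. If $\prod_{J\subset[s]}f_{\mu,J}^{k_J}$ is SOS, where $k_J\ge0$, then every non-constant factor has an even exponent.
\end{theorem}

Thus $g_X=\prod_kf_{\mu,\{k\}}$ is not SOS already for the Segre variety of $3\times3\times3$ tensors. By \cite{Sod1}, the leading coefficient of the E-characteristic polynomial of a symmetric tensor of odd order $d\ge3$ is proportional to $f_{(d),\{1\}}^{d-2}$. In three or more variables it is therefore non-negative but not SOS.

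The best known non-negative discriminants are sums of squares. For symmetric matrices this goes back to Borchardt \cite{Bor}, see also \cite{Lax}. For the entropic discriminant it was conjectured in \cite{SSV} and proved by Kummer and Vinzant \cite{KV}. Non-negative forms with no SOS odd power are called {\em stubborn}, and are studied in \cite{BKR,BBKPRS}.

The proof of the Main Theorem follows a classical principle, used for odd powers in \cite{BKR}: a form with too many real zeros is not SOS. A real hyperplane tangent to $X\cap Q$ is tangent at two conjugate points. We show that the relevant variety of bitangent hyperplanes meets each line of a family covering $(X\cap Q)^\vee$ in more than $\frac12\deg g_X$ points, that it is irreducible, and that its real points are Zariski dense. The last step uses an index computation of the kind behind Klein's formula for real plane curves \cite{Kle}. Theorem \ref{thm: tensors} rests instead on the difference between symbolic and ordinary squares of an ideal, an obstruction which appears in work of Benoist \cite{Ben}.

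In Section \ref{sec: conormal} we parametrize $(X\cap Q)^\vee$ and recall its degree. Section \ref{sec: bitangent} deals with bitangent hyperplanes over $\C$, and Section \ref{sec: real} with their real points. In Section \ref{sec: main} we prove the Main Theorem and Corollary \ref{cor: ED}. Section \ref{sec: tensors} is devoted to tensors.

\section{Parametrization and degree of $(X\cap Q)^\vee$}\label{sec: conormal}

Since $q$ varies in $S\coloneqq S^2V^*$, from now on we distinguish $V$ from $V^*$, and $g\coloneqq g_X$ is a form on $V^*$. We write $qx\coloneqq q(x,\cdot)\in V^*$ and $Y\coloneqq X\cap Q$. The symbol $\perp$ denotes annihilators. In this section and the next, $q$ is complex and
\begin{equation}\label{eq: standing}
X\ \text{is irreducible, non-linear, spans }\PP(V),\text{ and has dimension }m\ge2.
\end{equation}
In particular $n\ge4$.

We recall some standard facts on projective duality from \cite{GKZ,Hol,Pie}. The {\em conormal cone} $\Lambda\subset V\times V^*$ is the closure of the set of pairs $(x,\xi)$ such that $x$ is a smooth point of $\widehat X$ and $\xi\in(T_x\widehat X)^\perp$. It is irreducible of dimension $n$ and stable under scaling of each factor. By biduality it is also the conormal cone of $X^\vee$. Along every arc in $\Lambda$,
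\begin{equation}\label{eq: lagrangian}
\la\xi,x\ra=\la\xi,dx\ra=\la d\xi,x\ra=0.
\end{equation}
We fix a Whitney stratification of $X$. For $x\neq0$, the fibre $\Lambda_x\subset V^*$ annihilates the tangent space of the stratum through $x$.

Let $c\coloneqq\operatorname{codim}X^\vee$. At a general point of $\Lambda$, the second fundamental form $\II_\xi$ on $T_x\widehat X/\C x$ has rank $m-c+1$. Its restriction to a general hyperplane has rank
\[
r\coloneqq\min(m-1,\,m-c+1)\ge1.
\]
The {\em polar degree} $\delta_j$ is the class of a general $j$-dimensional linear section of $X$, with $\delta_0=\deg X$. It is non-zero exactly for $0\le j\le m-c+1$, and $\delta_{m-c+1}=\deg X^\vee$. The polar degrees are the multidegrees of $\Lambda$, so $\PP(\Lambda)\subset\PP(V\oplus V^*)$ has degree $\sum_j\delta_j$. Define
\[
\pi\colon\Lambda\to V^*,\quad \pi(x,\xi)\coloneqq\xi+qx,\qquad W\coloneqq\{(x,\xi)\in\Lambda\mid x\neq0,\ q(x)=0\}.
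\]
With $u=\pi(x,\xi)$, the identities \eqref{eq: lagrangian} give
\begin{equation}\label{eq: gradient}
q(x)=\la u,x\ra,\qquad d\,q(x)=2\la du,x\ra.
\end{equation}
The next lemma is essentially known, see \cite[Theorem 5.4]{DHOST} and \cite{OS}.

\begin{lemma}\label{lem: degree}
Let $q$ be general.
\begin{enumerate}
\item We have $qx\notin\Lambda_x$ for all $x\neq0$, and $\pi$ is finite.
\item The varieties $W$ and $Y$ are irreducible, and $Y$ has degree $2\deg X$ and spans $\PP(V)$. The map $\pi$ sends $\overline W$ birationally onto the cone over $Y^\vee$, which is a hypersurface.
\item The degree of $g$ is $D=2(\delta_0+\cdots+\delta_r)$. If $\deg X\ge3$, then $D\ge6(r+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\neq0$ the equation $qx=\xi$ imposes $n$ conditions on $q$, while $\dim\PP(\Lambda)=n-1$. Hence $\pi^{-1}(0)=0$ for general $q$, and (1) follows by homogeneity.

By Bertini's theorem, $q$ cuts out $W$ and $Y$ as irreducible, generically reduced divisors. So $Y$ has degree $2\deg X$ and does not lie in a hyperplane section of $X$. At a point where $X$ is smooth, the conormal space of $Y$ is $\Lambda_x\oplus\C qx$. Hence $\pi(\overline W)$ is the cone over $Y^\vee$. By biduality a general point of it determines $[x]$, and then $(x,\xi)$. This proves (2).

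If $c\ge2$, the divisor of $q(x)$ on $\PP(\Lambda)$ is $\PP(\overline W)$. If $c=1$, then $\Lambda$ is generically a line bundle over the cone of $X^\vee$, and the divisor also contains the zero section with multiplicity two. B\'ezout's theorem gives the formula for $D$. Finally, the dual of a hypersurface of degree at most two has degree at most two. So if $\deg X\ge3$, every non-zero $\delta_j$ is at least $3$.
\end{proof}

\begin{definition}
A point $[x]\in Y$ is a {\em contact point} of $u\in V^*\setminus\{0\}$ if $u\in\Lambda_x+\C qx$.
\end{definition}

By Lemma \ref{lem: degree}(1) this is a closed condition on $([x],u)$, so it holds on the whole conormal variety of $Y$. Suppose that $u$ has finitely many contact points, all smooth on $X$. Then the germ of $Y^\vee$ at $u$ is the union of the local discriminants of the function $u|_Y$ at these points. If $u=\xi+t\,qx$, the Hessian of $u|_Y$ at $[x]$ is
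\begin{equation}\label{eq: hessian}
\II_\xi-t\,q\qquad\text{on}\qquad T\coloneqq T_x\widehat Y/\C x.
\end{equation}
Indeed, an arc in $\widehat Y$ through $x$ satisfies $q(x,x'')=-q(x')$. If the Hessian is invertible, we call the contact {\em non-degenerate}. It then gives a smooth branch of $Y^\vee$ with tangent hyperplane $x^\perp$.

\begin{lemma}\label{lem: bertini}
Let the hyperplane $u^\perp$ be transversal to all strata of $X$. Let $P\subset V$ be a subspace and $q_0\in S$. For a general $q\in q_0+S^2(V/P)^*$, all contact points of $u$ lie in $\PP(P)$.
\end{lemma}

\begin{proof}
At a contact point lying on a stratum $A$, the quadric $Q$ is not transversal to the smooth variety $A\cap u^\perp$. By Bertini's theorem this happens only on the base locus, which is contained in $\PP(P)$.
\end{proof}

\section{On the hyperplanes bitangent to $X\cap Q$}\label{sec: bitangent}

We keep \eqref{eq: standing} and assume that $\deg X\ge3$. Write $\lambda_i=(x_i,\xi_i)$ and define
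\begin{align*}
Z_q&\coloneqq\{(\lambda_1,\lambda_2)\in W\times W\mid\pi(\lambda_1)=\pi(\lambda_2),\ q(x_1,x_2)\neq0\},\\
B&\coloneqq\{(\lambda_1,\lambda_2)\in\Lambda\times\Lambda\mid\la\xi_1,x_2\ra=\la\xi_2,x_1\ra\neq0\}.
\end{align*}
Let $\Sigma_q\subset V^*$ be the closure of the image of $Z_q$ under $\pi(\lambda_1)$.

On $Z_q$ both pairings in the definition of $B$ equal $-q(x_1,x_2)$, so $Z_q\subset B$. Rescaling $\xi_2$ identifies $B\times\C^*$ with a dense open subset of $\Lambda\times\Lambda$. Hence $B$ is irreducible of dimension $2n-1$. For $b\in B$, the vectors $x_1,x_2$ span a two-dimensional space $P_b$. With $v\coloneqq x_1-x_2$ and $\eta\coloneqq\xi_2-\xi_1$, we have
\begin{equation}\label{eq: conditions}
b\in Z_q\quad\Longleftrightarrow\quad qv=\eta\ \text{ and }\ q(x_1)=0.
\end{equation}
These are $n+1$ independent affine conditions on $q$. Therefore
\[
\mathcal Z\coloneqq\{(q,b)\mid b\in Z_q\}\qquad\text{and}\qquad\mathcal W\coloneqq\{(q,\lambda)\mid\lambda\in W\}
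\]
are irreducible, with $\dim\mathcal Z=\dim S+n-2=\dim\mathcal W-1$.

\begin{lemma}\label{lem: generic}
The following hold for all $(q,x,\xi)$ outside a subset of codimension two in $\mathcal W$, with $u=\xi+qx$.
\begin{enumerate}
\item If $(x,\xi)$ is the first member of a pair in $Z_q$, then $u$ has exactly two contact points. Both are smooth on $X$ and non-degenerate.
\item Suppose that $X$ is smooth at $[x]$, that $u\notin\Lambda_x$, and that the Hessian has a kernel vector $w$ with $\II_\xi(w)\neq0$. Then $[x]$ is the only contact point of $u$, and it is of type $A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to consider a general point of $\mathcal Z$. It consists of a general $b\in B$, a general $u\in P_b^\perp$, and a general $q$ with $qx_i=u-\xi_i$. Since $x_1,x_2$ are general points of $\widehat X$, the covector $u$ is general in $V^*$. We are free to add to $q$ any element of $S^2(V/P_b)^*$. By Lemma \ref{lem: bertini}, the contact points lie in $\PP(P_b)\cap Q=\{[x_1],[x_2]\}$. Since $q(x_1,x_2)\neq0$, each space $T_{x_i}\widehat Y/\C x_i$ injects into $V/P_b$. So both Hessians are invertible.

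(2) Choose successively $(x,\xi)$, then $u\in x^\perp\setminus\Lambda_x$, then $[w]\in\PP(T)$ with $\II_\xi(w)\neq0$, where $T=(T_x\widehat X\cap u^\perp)/\C x$. Finally choose $q$ such that $qx=u-\xi$ and $q(w,\cdot)=\II_\xi(w,\cdot)$ on $T$. These choices form an irreducible variety of dimension $\dim\mathcal W-1$, and it is enough to consider its general point.

Again $u$ is general in $V^*$. Let $P$ be the span of $x$ and $w$. We may add to $q$ any element of $S^2(V/P)^*$. Hence the Hessian has corank one, and by Lemma \ref{lem: bertini} the contact points lie in $\PP(P)\cap Q=\{[x]\}$.

We may also add to $q$ the quadratic form $\ell\cdot\xi$ with $\ell\in x^\perp$, since this changes neither $qx$ nor $q|_T$. Take local coordinates $(y,z)$ on $X$ at $[x]$, with $y\in T$, such that $u$ and $q/2$ both have linear part $z$. Solving the equation of $Y$ for $z$, we see that $u|_Y$ changes by $-\frac14\ell(y)\II_\xi(y)$ plus terms of order at least four. So the cubic term of $u|_Y$ does not vanish at $w$ in general, and the singularity is of type $A_2$.
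\end{proof}

\begin{proposition}\label{pro: count}
Let $q$ be general and let $(x_0,\xi_0)\in W$ be general. The line $u_t\coloneqq\xi_0+t\,qx_0$, $t\in\C$, meets $\Sigma_q$ in at least $D'\coloneqq D-3r-2$ distinct points. Moreover $D'>D/2$.
\end{proposition}

\begin{proof}
The inequality follows from $D\ge6(r+1)$. The line lies in the cone over $Y^\vee$, and by biduality $dg(u_t)=\varphi(t)\,x_0$ for a polynomial $\varphi$. We locate the zeros of $\varphi$. We may regard $(x_0,\xi_0)$ as general in $\Lambda$, and $q$ as general subject to $q(x_0)=0$. The points $(q,tx_0,\xi_0)$, $t\neq0$, form a general $\C^*$-orbit in $\mathcal W$, so Lemma \ref{lem: generic} applies to all of them.

\smallskip
{\em The degree of $\varphi$.} The covector $qx_0$ is general in $V^*$, and we may add to $q$ any element of $S^2(V/\C x_0)^*$ without changing it. By Lemma \ref{lem: bertini}, its only contact point is $[x_0]$, and the Hessian $-q|_T$ is invertible. Hence $dg(qx_0)\neq0$, that is, $\deg\varphi=D-1$.

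\smallskip
{\em Further contact points.} Let $[x]\neq[x_0]$ be a contact point of $u_t$, and write $u_t=\xi+s\,qx$ with $\xi\in\Lambda_x$. We claim that
\begin{equation}\label{eq: dichotomy}
\text{either}\quad t=s=0,\qquad\text{or}\quad ts\neq0\ \text{ and }\ \big((tx_0,\xi_0),(sx,\xi)\big)\in Z_q.
\end{equation}
Note that $\la\xi_0,x\ra+t\,q(x_0,x)=\la u_t,x\ra=0$.

Suppose first that $\la\xi_0,x\ra=0$. Partition $X\cap\xi_0^\perp$, independently of $q$, into finitely many smooth pieces, each contained in a stratum. Let $A$ be the piece through $[x]$. On $T_x\widehat A$ we have $t\,qx_0=s\,qx$. By Bertini's theorem, away from $[x_0]$ both $Q$ and $(qx_0)^\perp$ are transversal to $A$, and $Q$ is transversal to $A\cap(qx_0)^\perp$. If $t\neq0$, then $[x]\in A\cap(qx_0)^\perp\cap Q$, so $qx_0$ and $qx$ are independent on $T_x\widehat A$, a contradiction. Hence $t=0$, and then $s=0$.

Suppose now that $\la\xi_0,x\ra\neq0$. Then $t\,q(x_0,x)\neq0$, and it remains to exclude $s=0$. The triples $(t,[x],\xi)$ with $t\neq0$, $[x]\neq[x_0]$, $\xi\in\Lambda_x$ and $\la\xi,x_0\ra=0$ depend on $n-1$ parameters. The equations $t\,qx_0=\xi-\xi_0$ and $q(x)=0$ impose $n$ conditions on the forms vanishing at $x_0$. So they have no solution for general $q$. This proves \eqref{eq: dichotomy}.

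\smallskip
{\em The value $t=0$.} If $c=1$, then by \eqref{eq: dichotomy} the only contact point of $\xi_0$ is $[x_0]$. It is non-degenerate because $r=m-1$. Thus $\varphi(0)\neq0$.

If $c\ge2$, then by \eqref{eq: dichotomy} and Lemma \ref{lem: degree}(1) the only point of $\overline W$ over $\xi_0$ is $(0,\xi_0)$. Near it, $\Lambda$ is the conormal bundle of the cone over $X^\vee$. Its tangent space is $N\oplus N^\perp$, where $N\subset V$ has dimension $c$ and contains $x_0$. Since $c\ge2$, the form $q|_N$ is non-degenerate, so $\pi$ is a local isomorphism. Hence $g$ is locally a unit times $q(x)$. By \eqref{eq: gradient}, $dg(u_t)$ is a unit times $2tx_0$, and $\varphi$ has a simple zero.

\smallskip
{\em Degenerate contact at $[x_0]$.} The form $q|_T$ is general and $\II_{\xi_0}|_T$ has rank $r$. So the determinant of \eqref{eq: hessian} has exactly $r$ non-zero roots. They are simple, and their kernel vectors satisfy $\II_{\xi_0}(w)=t\,q(w)\neq0$. Lemma \ref{lem: generic}(2) applies at each of them. Hyperplanes unfold an $A_2$ singularity versally. So near such a point the functions $u|_Y$ take the form $z^3+\alpha z+\beta+\sum y_i^2$, where $\alpha,\beta$ are part of a coordinate system on $V^*$ \cite{AGV}, and $g$ is a unit times $4\alpha^3+27\beta^2$.

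Let $z(t)$ be the $z$-coordinate of the contact point $[x_0]$ of $u_t$. Along the line we have $\alpha=-3z^2$ and $\beta=2z^3$. The Hessian determinant is a unit times $z$, so $z(t)$ has a simple zero. Therefore $12\alpha^2d\alpha+54\beta\,d\beta$, and with it $\varphi$, vanishes to order exactly three.

\smallskip
{\em The remaining values.} If $[x_0]$ is the only contact point, then $Y^\vee$ is smooth at $u_t$ and $\varphi(t)\neq0$. Otherwise $u_t\in\Sigma_q$ by \eqref{eq: dichotomy}. By Lemma \ref{lem: generic}(1), $Y^\vee$ then has two smooth branches at $u_t$. One contains the line. The other is transversal to it, because $q(x_0,x)\neq0$. So $\varphi$ has a simple zero.

The number of zeros of this last kind is at least $(D-1)-1-3r=D'$.
\end{proof}

For a quadric $X$, the variety $Z_q$ breaks into components which come from the reflections preserving both $X$ and $Q$. In degree at least three such reflections do not exist.

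\begin{lemma}\label{lem: reflection}
For general $q$, no $q$-orthogonal reflection $R$ preserves $Y$, unless its centre is a vertex of $X$.
\end{lemma}

\begin{proof}
A reflection is given by its centre $p$ and its mirror, so reflections depend on $2n-2$ parameters. If $R(Y)=Y$ and $R(X)\neq X$, then $Y$ is one of the finitely many components of $X\cap R(X)$. By two successive hyperplane sections, $X$ imposes at least $n+(n-1)+(n-2)$ conditions on quadrics. So the varieties $Y$ form a family of dimension at least $3n-4>2n-2$, and this case does not occur for general $q$.

Suppose that $R(X)=X$ and $p$ is not a vertex. Then the projection of $X$ from $p$ is generically finite, and $R$ induces a non-trivial deck transformation. So each $p$ is the centre of finitely many such $R$. A general $p$ is the centre of none. Indeed, the projection from a general point is birational if $\operatorname{codim}X\ge2$. If $X$ is a hypersurface, its monodromy is the full symmetric group (apply \cite{PS} to a plane section), whose centre is trivial since $\deg X\ge3$. Hence these reflections depend on at most $n-2$ parameters. Each of them is $q$-orthogonal only for $q$ in a subspace of codimension $n-1$.
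\end{proof}

\begin{lemma}\label{lem: skew}
Let $q$ be general, and let $Z,Z'$ be components of $Z_q$, possibly equal. There exist $b\in Z$ and $b'\in Z'$ with $P_b\cap P_{b'}=0$.
\end{lemma}

\begin{proof}
Since $\mathcal Z$ is irreducible, $Z$ has dimension $n-2$, and at its general point $x_1,x_2$ are smooth on $\widehat X$. We claim that $[x_1]$ sweeps out a dense subset of $Y$. The map $b\mapsto\lambda_1$ has finite fibres, and $\dim\Lambda_{x_1}=n-m-1$. If $x_1$ varied in dimension less than $m$, we could therefore move $b$ inside $Z$ with $x_1$ fixed and $du=d\xi_1$ arbitrary in $\Lambda_{x_1}$. By \eqref{eq: gradient} we have $\la du,x_2\ra=0$ on $Z$. This would give $\la\xi_1,x_2\ra=0$, a contradiction. The same argument applies to $x_2$ and to $Z'$. In particular each of the two families of lines $\PP(P_b)$ spans $\PP(V)$.

Suppose that any two lines of the family $Z$ meet. They are not coplanar, so they pass through one point $p$. Each line meets $Q$ only at the moving points $[x_1],[x_2]$, so $p\notin Q$. The orthogonal reflection with centre $p$ exchanges $[x_1]$ and $[x_2]$, hence preserves $Y$. Moreover $p$ is not a vertex of $X$, because $\la\xi_1,p\ra\neq0$. This contradicts Lemma \ref{lem: reflection}.

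So $Z$ contains three pairwise skew lines. Suppose that every line of $Z'$ meets all three. Then $n=4$, and the lines of $Z'$ lie on a quadric surface $Q'$. They do not lie on $Q$, so $Q'\neq Q$. Then $Y\subset Q\cap Q'$, which is impossible since $Y$ is a curve of degree at least six.
\end{proof}

\begin{proposition}\label{pro: irreducible}
For general $q$, the variety $\Sigma_q$ is irreducible of dimension $n-2$.
\end{proposition}

\begin{proof}
By Proposition \ref{pro: count}, the map $\mathcal Z\to S$ is dominant. Since $\pi$ is finite, we only need to show that its general fibre is irreducible. Equivalently, $\mathcal Z\times_S\mathcal Z$ has only one component dominating $S$. By Lemma \ref{lem: skew}, each such component meets the open set $\mathcal U$ where $P_b\cap P_{b'}=0$. It suffices to prove that $\mathcal U$ is irreducible.

If $P_b\cap P_{b'}=0$, the conditions \eqref{eq: conditions} for $b$ and $b'$ are compatible exactly when
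\begin{equation}\label{eq: compatibility}
\la\eta,v'\ra=\la\eta',v\ra,
\end{equation}
and then they define an affine subspace of codimension $2n+1$ in $S$. So $\mathcal U$ is an affine bundle over an open subset of the hypersurface \eqref{eq: compatibility} in $B\times B$. The part of this hypersurface where the two sides are non-zero is irreducible: it is the image of an open subset of $B\times B$ under the map which rescales $(\xi_1',\xi_2')$ so that \eqref{eq: compatibility} holds. It remains to show that, for fixed $b'$, the two sides cannot both vanish on a prime divisor $K\subset B$.

Put $\alpha(\lambda)\coloneqq\la\xi,v'\ra$ and $\beta(\lambda)\coloneqq\la\eta',x\ra$. These functions do not vanish at $\lambda_1'$. On $K$ we would have $\alpha(\lambda_1)=\alpha(\lambda_2)$ and $\beta(\lambda_1)=\beta(\lambda_2)$. The group $\C^*$ acts on $B$ by scaling $\lambda_1$. If $K$ is invariant, then $\beta(\lambda_1)=\beta(\lambda_2)=0$ on $K$. These equations do not involve $\xi_2$ and have codimension two in $\Lambda\times\Lambda$, hence also in $B$. So $K$ is not invariant, and its translates are dense in $B$.

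It follows that $\alpha(\lambda_1)\beta(\lambda_2)=\alpha(\lambda_2)\beta(\lambda_1)$ on $B$. Rescaling $\xi_2$, we get
\[
\alpha(\lambda_1)\beta(\lambda_2)\la\xi_2,x_1\ra=\alpha(\lambda_2)\beta(\lambda_1)\la\xi_1,x_2\ra\qquad\text{on}\ \Lambda\times\Lambda.
\]
Thus the set $\{\lambda\in\Lambda\mid\alpha(\lambda)=\beta(\lambda)\neq0\}$ spans an isotropic subspace for the symplectic form on $V\oplus V^*$. A general point of $\Lambda$ lies in this set after rescaling $\xi$. So the subspace surjects onto $V$, and is the graph of a symmetric map $A\neq0$. For general $(x,\xi)\in\Lambda$, the covector $\xi$ is then proportional to $Ax$. Hence $X$ is a hypersurface contained in the quadric $\la Ax,x\ra=0$, contradicting $\deg X\ge3$.
\end{proof}

\section{On the real zeros of $g_X$}\label{sec: real}

From now on $q$ is real and positive definite. The first statement needs no generality.

\begin{proposition}\label{pro: nonnegative}
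Let $Y\subset Q$ be any real variety, and let $g$ be the reduced equation of the hypersurface components of $Y^\vee$. Up to sign, $g$ is a sum of $2^{\lceil\log_2n\rceil}$ squares in $\R(u_1,\ldots,u_n)$. In particular it is non-negative.
\end{proposition}

\begin{proof}
Use orthonormal coordinates. Let $p$ be a factor of $g$ which is irreducible over $\R$ and has leading coefficient $1$ in the lexicographic order. Let $F$ be the fraction field of $\R[u]/(p)$. By biduality, the gradient of $p$ at a general zero is a non-zero point of $\widehat Y\subset\widehat Q$. So $\sum_i(\partial_ip)^2=0$ is a non-trivial relation in $F$. The sum of $2^{\lceil\log_2n\rceil}$ squares is a Pfister form $\phi$. It is isotropic over $F$, hence hyperbolic.

Knebusch's norm theorem \cite{Kne} states that an anisotropic form $\phi$ becomes hyperbolic over $F$ if and only if $p\phi\cong\phi$ over $\R(u)$. Multiplying over the factors, we get $g\phi\cong\phi$ up to the sign of $g$. Since $\phi$ represents $1$, it represents $g$.
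\end{proof}

In the rest of this section, $X$ is real, satisfies \eqref{eq: standing} and has degree at least three, and $q$ is general. We call a point of $\PP(V^*)$ real if it has a real representative.

\begin{lemma}\label{lem: existence}
There exists $\lambda\in W$ such that $\pi(\lambda)$ is real.
\end{lemma}

\begin{proof}
Suppose not. Then every point of $\PP(\overline W)$ with real image has $x=0$. We first find a real plane $\PP(\Pi)\subset\PP(V^*)$ and an irreducible curve $\Gamma\subset\PP(\overline W)$ with $\pi(\Gamma)\subset\PP(\Pi)$ such that:
\begin{enumerate}
\item[$i)$] $\Gamma$ contains a point $[0,\xi^*]$ with $[\xi^*]$ not real;
\item[$ii)$] the linear form $x|_\Pi$ does not vanish identically on $\Gamma$;
\item[$iii)$] every branch of $\Gamma$ over a real point maps isomorphically to a smooth branch with non-real tangent line.
\end{enumerate}

Let $c=1$. The set $E\coloneqq\{\xi\mid(0,\xi)\in\overline W\}$ is the image of $W$ in $V^*$. It is irreducible of dimension $n-2$, and its general point is smooth on $X^\vee$. At a real smooth point of $X^\vee$ the conormal line is real, hence not isotropic. So the real points of $E$ lie in a proper subvariety. A general real plane therefore meets $\PP(E)$, and only in non-real points. Let $[\xi^*]$ be one of them, and let $\Gamma$ be a component through $[0,\xi^*]$ of the preimage of the plane. Condition $iii)$ is empty. Condition $ii)$ holds because a general plane section of $Y^\vee$ is reduced.

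Let $c\ge2$. Consider the plane spanned by two general points $\xi_1,\xi_2$ of $X^\vee$ and a general point $u_3$. It lies in a general linear space of dimension $c$, because such a space meets $X^\vee$ in at least two points. So the plane meets $X^\vee$ in finitely many reduced points, smooth on $X^\vee$. Let $[\xi]$ be one of them, with conormal space $N\subset V$. Then $\Pi/\C\xi$ injects into $N^*$. If $q|_N$ is non-degenerate, then $\pi$ is a local isomorphism at $(0,\xi)$, and the quadratic part of the function $u\mapsto q(x)$ is the form on $N^*$ dual to $q|_N$. At $\xi=\xi_1$ this form is non-degenerate on $\Pi/\C\xi_1$, since $u_3$ is general.

The triples $(\xi^*,\overline{\xi^*},u_3)$ with $u_3$ real are Zariski dense among all triples. Hence some real plane has all these properties, with $\xi_1=\xi^*$ not real. The curve $q(x)=0$ on this plane has an ordinary node at $[\xi^*]$. Let $\Gamma$ contain one of its branches. Then $ii)$ follows from \eqref{eq: gradient}. At a real point $[\xi]$ the space $N$ is real, so the quadratic part is positive definite on $\Pi/\C\xi$. This gives $iii)$.

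\smallskip
On the normalization of $\Gamma$, consider the continuous function
\[
\psi\coloneqq\frac{\la\bar u,x\ra}{\|u\|^2},\qquad u=\pi(x,\xi),
\]
where $\|\cdot\|$ is a Hermitian norm. It does not depend on the scaling of $(x,\xi)$. We compute its local winding numbers. Let $z$ be a local parameter. In suitable real affine coordinates on the plane, the image of $\Gamma$ is $(s(z),w(z))$, with finite slope $k=w'/s'$. By \eqref{eq: gradient}, $x|_\Pi$ annihilates $u$ and $u'$, so it is a multiple of the equation of the tangent line. Up to a positive factor,
\[
\psi=\kappa\cdot\rho,\qquad\rho\coloneqq(\bar w-w)-k\,(\bar s-s).
\]
Here $\kappa$ is holomorphic, not identically zero by $ii)$, and vanishes wherever $x=0$. There are three cases at $z=0$.

If neither the point nor its tangent line is real, then the tangent line does not contain the conjugate point. So $\rho(0)\neq0$, and the winding number of $\psi$ is $\operatorname{ord}\kappa$.

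If the point is not real but its tangent line is, we may take this line to be $w=0$. Then $\operatorname{Im}s(0)\neq0$. By $iii)$ the image of $\Gamma$ is not this line, so $1\le\operatorname{ord}k<\operatorname{ord}w<\infty$. Hence $\rho=2\sqrt{-1}\operatorname{Im}s(0)\,k(z)(1+o(1))$, and the winding number is $\operatorname{ord}\kappa+\operatorname{ord}k$.

If the point is real, by $iii)$ we may assume that $s=z$, $w(0)=0$ and $k(0)\notin\R$. Then $\rho=(\overline{k(0)}-k(0))\bar z+O(|z|^2)$. The winding number is $\operatorname{ord}\kappa-1$, which is non-negative because $x=0$ at this point.

So all zeros of $\psi$ are isolated and have non-negative winding number, and the zero given by $i)$ has positive winding number. But the winding numbers of a function on a closed oriented surface add up to zero. This is a contradiction.
\end{proof}

\begin{proposition}\label{pro: dense}
The real points of $\Sigma_q$ are Zariski dense in $\Sigma_q$.
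\end{proposition}

\begin{proof}
If $\lambda=(x,\xi)\in W$ has real image, then $(\lambda,\bar\lambda)\in Z_q$, because $q(x,\bar x)>0$. So every real point of $\pi(W)$ lies in $\Sigma_q$. By Proposition \ref{pro: irreducible}, it suffices to show that these points form a set of real dimension at least $n-2$.

Take $\lambda_0=(x_0,\xi_0)$ as in Lemma \ref{lem: existence}, and let $u_0=\pi(\lambda_0)$. Near $\lambda_0$, the map $\pi$ is a branched covering of a ball around $u_0$, of some degree $j\ge1$. The product $\Phi(u)$ of the values of $q(x)$ on the $j$ sheets is holomorphic. Integrating \eqref{eq: gradient} along the lifts of the segment from $u_0$ to $u$, we get
\[
\Phi(u)=\big(2\la u-u_0,x_0\ra\big)^j+o(\|u-u_0\|^j).
\]
Since $x_0$ is isotropic, its real and imaginary parts are independent. So there is a real two-dimensional space on which $u\mapsto\la u,x_0\ra$ is an isomorphism onto $\C$. On the boundary of a small disc around $u_0$ parallel to this space, $\Phi$ has winding number $\pm j$. The same holds for every small real translate of the disc. Each translate therefore contains a zero of $\Phi$, which is a real point of $\pi(W)$.
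\end{proof}

\section{Proof of the Main Theorem}\label{sec: main}

We first treat quadrics.

\begin{lemma}\label{lem: quadrics}
Let $X$ be a real quadric satisfying \eqref{eq: standing}, and let $q$ be general. Then $g_X$ is SOS.
\end{lemma}

\begin{proof}
In orthonormal coordinates, $X$ is given by a symmetric matrix $A$ whose non-zero eigenvalues are simple. Let $a_1<\cdots<a_k$ be its distinct eigenvalues. Then $k=\min(n,\operatorname{rank}A+1)$ and $r=k-3$. The non-zero polar degrees equal two, so $\deg g_X=4(k-2)$ by Lemma \ref{lem: degree}.

Let $w_i$ be the squared norm of the component of $u$ in the $i$-th eigenspace. Let $\Delta(w)$ be the discriminant of the numerator of $\theta(\tau)\coloneqq\sum_iw_i/(\tau-a_i)$. It is a non-zero form of degree $4(k-2)$ in $u$. A general point of the cone over $Y^\vee$ is $u=(\tau I-A)x$ with $[x]\in Y$. It satisfies $\theta(\tau)=x^T(\tau I-A)x=0$ and $\theta'(\tau)=-q(x)=0$. So $g_X$ divides $\Delta$, and the two are proportional.

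Put $\nu=(a_k-\tau)^{-1}$ and $b_i=(a_k-a_i)^{-1}>0$ for $i<k$, and write $w_i=s_i^2$. Then $\theta=\nu\big(\sum_{i<k}w_ib_i/(\nu-b_i)-w_k\big)$. After this change of variable, the numerator of $\theta$ becomes proportional to
\[
s_k^2\det\big(\nu I-\operatorname{diag}(b_i)-yy^T\big),\qquad y_i=\sqrt{b_i}\,s_i/s_k.
\]
The discriminant of the characteristic polynomial of a real symmetric matrix is SOS in its entries \cite{Bor,Lax}. Hence, up to sign, $s_k^{2j}\Delta$ is SOS in $s$ for some $j$. If a sum of real squares is divisible by $s_k$, so is each term. Thus $\Delta$ itself is SOS in $s$. Averaging over the sign changes of the $s_i$ writes $\Delta$ as a sum of terms $p(w)^2\prod_{i\in I}w_i$. Each $w_i$ is SOS in $u$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) is Proposition \ref{pro: nonnegative}.

For (2) and (3), let $V'$ be the span of $\widehat X$. Then $g_X(u)$ depends only on $u|_{V'}$. So does every non-negative form bounded above by $g_X$. Moreover, an identity $hg_X^k=\sum p_i^2$ with $h\neq0$ can be restricted to a complement of $V'^\perp$ on which $h\neq0$. We may therefore assume that $V'=V$.

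If $X$ is linear, then $g_X$ is the dual form of $q$. If $X$ is a curve, then $Y$ consists of pairs of conjugate points, and $g_X$ is a product of the sums of two squares $\la u,x\ra\la u,\bar x\ra$. The remaining quadrics are covered by Lemma \ref{lem: quadrics}. It remains to prove (3).

Let $\dim X\ge2$ and $\deg X\ge3$. We claim that
\begin{itemize}
\item[$(*)$] a form $p$ of degree less than $kD'$, which has multiplicity at least $k$ at every real zero of $g$, is divisible by $g$.
\end{itemize}
By Proposition \ref{pro: dense}, $p$ has multiplicity at least $k$ along $\Sigma_q$. So it has at least $kD'$ zeros, counted with multiplicity, on each line of Proposition \ref{pro: count}. Hence it vanishes on these lines. They cover a dense subset of the irreducible hypersurface $g=0$, and $(*)$ follows.

Let $g=g_1+g_2$ with non-negative forms $g_i$ of degree $D$. Each $g_i$ has multiplicity at least two at the real zeros of $g$, and $D<2D'$. By $(*)$, $g_i$ is proportional to $g$. So $g$ spans an extreme ray.

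Now let $hg^k=\sum p_i^2$. Since $g\ge0$, the left side has multiplicity at least $2k$ at each real zero of $g$. The lowest terms of real squares cannot cancel, so each $p_i$ has multiplicity at least $k$ there. If $h=1$, then $\deg p_i=kD/2<kD'$, and $g$ divides every $p_i$. For $k=1$ this is impossible. For $k\ge3$ it shows that $g^{k-2}$ is SOS. By induction, no odd power of $g$ is SOS.

Finally let $k=1$ and $h\neq0$. If $\deg p_i<D'$, then $g$ divides every $p_i$, hence it divides $h$, and $\deg h\ge D$. Otherwise
\[
\deg h\ge2D'-D=D-6r-4\ge D-6m+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: ED}]
Let $X'\subset\PP(V\oplus\C)$ have affine cone $\widehat X\times\C$, and use the metric $q(x)+w^2$. Its isotropic section is
\begin{equation}\label{eq: double cover}
Y'=\{[x,w]\mid x\in\widehat X,\ q(x)+w^2=0\}.
\end{equation}
A general hyperplane tangent to $Y'$ is $(u,v)=(\xi+qx,w)$, with $(x,\xi)\in\Lambda$ and $q(x)=-v^2$. This says that $-v^2$ is a root of the ED polynomial at $u$. The ED polynomial is the reduced equation of this relation, so
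\[
g_{X'}(u,v)=\ED_{X^\vee,u}(-v^2)
\]
up to a scalar. It is non-negative by part (1) of the Main Theorem. Letting $v\to0$ and $v\to\infty$ gives the statement on the extreme coefficients.

The maps $(x,w)\mapsto(x,aw+\ell(x))$ preserve $X'$, and bring every positive definite form to the shape $q(x)+w^2$. So for general $q$, the metric $q(x)+w^2$ is equivalent to a general one. Since $\dim X'\ge2$ and $\deg X'=\deg X$, part (2) completes the proof.
\end{proof}

\section{On the polynomials $f_{\mu,J}$}\label{sec: tensors}

The following criterion holds for every metric. We say that $u$ is {\em tangent} to a variety at $y$ if $(y,u)$ lies in its conormal cone. Part (1) is the argument of Terracini used by Chiantini and Ciliberto for weakly defective varieties \cite{CC}.

\begin{proposition}\label{pro: tritangent}
Let $Y\subset Q$ be an irreducible real variety whose dual is a hypersurface, with equation $g\ge0$. Suppose that three general points $y_1,y_2,y_3\in Y$ satisfy:
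\begin{enumerate}
\item[$a)$] they span a plane which contains no other point of $Y$;
\item[$b)$] some hyperplane is tangent to $Y$ at all three, with invertible Hessian at $y_1$.
\end{enumerate}
Let $\Theta\subset V^*$ be the closure of the set of covectors tangent to $Y$ at a general triple of points.
\begin{enumerate}
\item Let $Y_1$ be a variety with $\PP(\Theta)\subset Y_1^\vee$. A general $u\in\Theta$ is tangent to $Y_1$ only at points of the plane spanned by its triple $y_1,y_2,y_3$.
\item If $hg^k$ is SOS and $k$ is odd, then $h$ vanishes on $\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The variety $\Theta$ is irreducible, since it is dominated by a vector bundle over an open subset of $Y^3$. By $b)$ and symmetry, a general $u\in\Theta$ has invertible Hessian at all three points. So $Y^\vee$ has three smooth branches $\gamma_i=0$ at $u$, with independent differentials $d\gamma_i(u)=y_i$. Their intersection lies in $\Theta$. Hence $T_u\Theta$ contains the annihilator of $y_1,y_2,y_3$. By generic smoothness and \eqref{eq: lagrangian}, every point where a general $u\in\Theta$ is tangent to $Y_1$ annihilates $T_u\Theta$. This proves (1). Taking $Y_1=Y$ and using $a)$, we see that near $u$ the form $g$ is a unit times $\gamma_1\gamma_2\gamma_3$.

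Let $L_{y,y'}$ be the space of covectors tangent to $Y$ at two smooth points $y,y'$. Let $\Omega\subset Y\times Y$ be the open set where its dimension is minimal, and let $\Sigma$ be the closure of the union of these spaces over $\Omega$. The pairs $(y,\bar y)$ are Zariski dense in $\Omega$, and each $L_{y,\bar y}$ is defined over $\R$. So the real points of $\Sigma$ are Zariski dense. Near $u$, the variety $\Sigma$ contains the three sets $\{\gamma_i=\gamma_j=0\}$.

Let $hg^k=\sum p_l^2$. As in Section \ref{sec: main}, each $p_l$ has multiplicity at least $k$ at the real zeros of $g$, hence along $\Sigma$. Expand $p_l$ at $u$ in local coordinates which include $\gamma_1,\gamma_2,\gamma_3$. The exponents $a_1,a_2,a_3$ of these coordinates in any monomial satisfy $a_i+a_j\ge k$ for all $i\neq j$. Since $k$ is odd, $2(a_1+a_2+a_3)\ge3k+1$. So $hg^k$ has multiplicity at least $3k+1$ at $u$, while $g^k$ has multiplicity $3k$. Hence $h(u)=0$.
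\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: tensors}]
For $J\neq\emptyset$, the variety $X_{\mu,J}$ lies in the isotropic quadric of the Bombieri norm. So $f_{\mu,J}$ is non-negative by Proposition \ref{pro: nonnegative}.

Now let $d\ge3$ and $\dim V_k\ge3$. Fix $J\neq\emptyset$ such that $f_{\mu,J}$ is not constant. The variety $Y\coloneqq X_{\mu,J}$ is smooth and irreducible, and we check the hypotheses of Proposition \ref{pro: tritangent}.

Given three general points of $Y$, choose a basis $e_1,e_2,\ldots$ of each $V_k$ such that the $k$-th factor of $y_i$ is $e_i$. Let $z_1,z_2,\ldots$ be the dual coordinates. For $k\in J$ we may assume that $q(e_i,e_j)=1$ for $1\le i<j\le3$, and that the other basis vectors are orthogonal to $e_1,e_2,e_3$. Then $z_2+z_3$ vanishes to second order on $Q_k$ at $e_1$, and $z_1+z_3$ does so at $e_2$. A combination of $y_1,y_2,y_3$ with at least two non-zero coefficients has a flattening of rank at least two. So their plane contains no other tensor of rank one, which gives $a)$.

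We regard covectors as multihomogeneous forms of total degree $d$. Those tangent to $Y$ at $y_1$ are spanned by:
\begin{itemize}
\item the forms $(z_2+z_3)z_1\cdots z_1$, where the first factor belongs to some $V_k$ with $k\in J$;
\item the monomials with at least two factors different from $z_1$.
\end{itemize}
We claim that each of these has the same Hessian at $y_1$ as a form tangent to $Y$ at all three points. Monomials with at least three factors different from $z_1$ have zero Hessian, and can be replaced by zero. Since $z_1$ vanishes at $e_2$ and $e_3$, all the other forms in the list already vanish to second order at $y_2$ and $y_3$. The only exceptions are the monomials $z_1z_2z_2$ and $z_1z_3z_3$ when $d=3$.

By symmetry, consider $z_1z_2z_2$. If the factor $z_1$ belongs to some $V_k$ with $k\in J$, replace it by $z_1+z_3$. Otherwise, since $J\neq\emptyset$, one of the factors $z_2$ belongs to such a $V_k$, and we replace that factor by $-z_3$. In both cases the restriction to $Y$ changes only by terms of order at least three at $y_1$, and it now vanishes to second order at $y_2$ and $y_3$. This proves the claim. Since $Y^\vee$ is a hypersurface, some covector tangent at $y_1$ has invertible Hessian. So $b)$ holds.

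Next we show that $f_{\mu,J'}$ does not vanish on $\Theta$ for $J'\neq J$. Otherwise, by Proposition \ref{pro: tritangent}(1), a general $u\in\Theta$ is tangent to $X_{\mu,J'}$ at one of the $y_i$. The factors of $y_i$ outside $J$ are not isotropic, so $J'\subset J$. Take $k\in J\setminus J'$. The corresponding form $(z_2+z_3)z_1\cdots z_1$ is tangent to $Y$ at all three points, but it is not tangent to $X_{\mu,J'}$ at $y_1$. By symmetry, a general $u$ is not tangent to $X_{\mu,J'}$ at any $y_i$, a contradiction.

Suppose that $\prod_Jf_{\mu,J}^{k_J}$ is SOS. By Proposition \ref{pro: tritangent}(2), $k_J$ is even for every non-constant factor with $J\neq\emptyset$. Finally, if $f_{\mu,\emptyset}$ is not constant, then its real zeros are Zariski dense in $X_{\mu,\emptyset}^\vee$. So it changes sign, and $k_\emptyset$ is even as well.
\end{proof}

We conclude by returning to binary tensors. Both extreme coefficients of their ED polynomial are SOS by \cite{Sod2}. This does not come from a Cauchy--Binet formula for the whole polynomial.

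\begin{example}
Let $X$ be the Segre variety of format $2^{\times d}$, $d\ge6$, with the Bombieri norm. We claim that no odd power of $\ED_{X^\vee,u}(-v^2)$ is SOS. The variety $Y'$ in \eqref{eq: double cover} is a double cover of $X$. It is irreducible, because $q(x_1)\cdots q(x_d)$ is not a square. We apply Proposition \ref{pro: tritangent} to it.

Let $y_1,y_2,y_3\in Y'$ lie over three general points of $X$. Condition $a)$ follows from a flattening with at least two factors on each side. For $b)$, let $\ell_i$ be a linear form vanishing on the $i$-th factor of $y_1$. For $i<j$, multiply $\ell_i\ell_j$ by linear forms on the other $d-2\ge4$ factors, two of which vanish at $y_2$, two at $y_3$, and none at $y_1$. These products define hyperplanes with $v=0$ which are tangent to $Y'$ at all three points. The Hessians at $y_1$ of their linear combinations are all the symmetric $d\times d$ matrices with zero diagonal, and a general such matrix is invertible.
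\end{example}

\end{document}
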